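# Bounds on the Critical Exponents of the 1-D Spin 1/2 Antiferromagnetic Heisenberg Model in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove power-law bounds on the ground state correlations of the spin 1/2 antiferromagnetic Heisenberg chain in a uniform field, for any next-to-nearest neighbour coupling $\alpha\le0$. At every magnetization $M<1/2$ the critical exponents obey $\eta_1\le2$ and $\eta_1\le\eta_3$. Wherever the magnetization curve has a finite slope $\chi$, hence at almost every field below saturation, we obtain $\eta_1\ge c/\max\{1,\sqrt{D\chi}\}$, with $D=(1+4|\alpha|)(1-2M)$ and an absolute constant $c>0$. This has the form of the Luttinger liquid prediction. Neither integrability, conformal symmetry nor a small parameter is used.

## 1 Introduction

In antiferromagnetic spin chains, quantum fluctuations are expected to replace magnetic order by power laws. Audet et al. [1] have extracted the transverse and longitudinal exponents $\eta_1,\eta_3$ of the antiferromagnetic Heisenberg (AFH) chain with next-to-nearest neighbour coupling in a field. They diagonalized short chains and fitted the structure factors to an ansatz that presupposes such laws. Longer chains have since been studied numerically, e.g., by Hikihara et al. [2]. The interpretation of these data rests on the Luttinger liquid hypothesis of Luther and Peschel [3] and Haldane [4].

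Much less has been derived from the Hamiltonian itself. The Bethe ansatz analysis of Kitanine et al. [5] requires nearest neighbour coupling. Benfatto and Mastropietro [6] have proved Luttinger liquid relations for non-integrable chains, but only close to the free-fermion XX model. Pitaevskii and Stringari [7], Shastry [8] and Momoi [9] have excluded symmetry breaking when a suitable susceptibility is bounded. Some such input is needed in general, as the examples of Watanabe et al. [10] show. In zero field, Aizenman and Nachtergaele [11] have shown for a class of chains that either translation symmetry is broken or the correlations decay slowly.

The purpose of this work is to bound the decay from both sides by powers, in the magnetized, isotropic, non-integrable chain. The main result is a lower bound on $\eta_1$ which needs only the magnetization curve as input. We know of no earlier published bound of this kind for this model.

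Our tool is the Lee–Yang property of Asano [12] and Suzuki and Fisher [13]. It has recently been used to bound energy gaps [14–16]. Mishra and Senthilkumar [17] have derived from it an inequality between transverse susceptibilities and combined it with spin rotations. We use a pointwise version of their inequality.

## 2 Heisenberg model with next-to-nearest neighbour coupling

We consider rings with an even number $N\ge6$ of sites and
$$
H(B)=\sum_{x=1}^N\left(\vec S_x\cdot\vec S_{x+1}+\alpha\,\vec S_x\cdot\vec S_{x+2}-BS^3_x\right),\qquad\alpha\le0. \tag{1}
$$
Throughout, $C$ denotes absolute constants, while $C'$ may depend on $\alpha$ and $B$.

### 2.1 Symmetries and lowest states

Put $X_x=(-1)^xS^1_x$, $Y_x=(-1)^xS^2_x$, $Z_x=S^3_x$, $A_x^\pm=X_x\pm iY_x$ and $n_x=Z_x+1/2$. The letters $X,Y,Z$ without a site index denote sums over the ring. In the occupation basis, with $A^+|0\rangle=|1\rangle$, one has
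$$
\vec S_x\cdot\vec S_{x+1}=\tfrac14-\tfrac12|\mathrm s\rangle\langle\mathrm s|,\qquad
\vec S_x\cdot\vec S_{x+2}=\tfrac12\mathcal P-\tfrac14, \tag{2}
$$
where $|\mathrm s\rangle=|10\rangle+|01\rangle$ and $\mathcal P$ exchanges the two spins. By the Perron–Frobenius theorem, the lowest state in each sector $Z=NM_N$ is unique, positive and translation invariant. For this state we define, as in [1],
$$
\omega_j(l,N)=4\langle S^j_xS^j_{x+l}\rangle,\qquad S_j(p,N)=\sum_{l=0}^{N-1}\omega_j(l,N)e^{ipl}.
$$

### 2.2 Magnetization curve and susceptibility

Let $E_N(b,B)$ be the ground state energy of $H(B)-bX$, where $b$ is an auxiliary staggered field, and let $e(b,B)=\lim E_N/N$. Cutting a long chain into pieces shows that the ground state energy of $L$ sites, open or periodic, differs from $Le$ by at most $C'$.

The magnetization curve $M(B)=-\partial_Be(0,B)$ is monotone. Therefore the susceptibility
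$$
\chi(B)=\limsup_{B'\to B}\frac{M(B')-M(B)}{B'-B}
$$
is finite for almost every $B$. We put
$$
D=(1+4|\alpha|)\,(1-2M(B)),\qquad K=\max\{1,\sqrt{D\chi(B)}\}. \tag{3}
$$

### 2.3 Bounds on the critical exponents

Three questions arise: (a) Which spin component has the dominant correlations? (b) How fast can they decay? (c) How slowly can they decay?

**Theorem.** *Let $\alpha\le0$.*

*(a) In the lowest state of any sector, for $0<l<N$,*
$$
|\omega_3(l,N)-4M_N^2|\le(-1)^l\omega_1(l,N). \tag{4}
$$

*(b) In the same state, for all integers $1\le L\le N/4$,*
$$
\sum_{l=1}^{N/2}\min(l,L)^2\,|\omega_1(l,N)|\ge\frac L{50}\cos^2\pi M_N. \tag{5}
$$

*(c) There is an absolute constant $c>0$ with the following property. Let $B\ge0$, $M(B)<1/2$, $\chi(B)<\infty$, and put $\delta=c/K$. Then every ground state of $H(B)$ with definite $Z$ satisfies*
$$
S_1(\pi,N)\le C'N^{1-\delta},\qquad
\frac1L\sum_{l=1}^L|\omega_1(l,N)|\le C'L^{-\delta}\quad(1\le L\le N/2). \tag{6}
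$$

These inequalities do not presuppose the existence of exponents. If $\omega_1\sim(-1)^l\,l^{-\eta_1}$, and the soft-mode part of $\omega_3$ decays like $l^{-\eta_3}$, they give
$$
\frac cK\le\eta_1\le\min\{2,\eta_3\}. \tag{7}
$$

Luttinger liquid theory [4] predicts $\eta_1=1/(2\pi\sqrt{\rho_s\chi})$, where $\rho_s$ is the spin stiffness. The lower bound in Eq. (7) has this form, with $\rho_s$ replaced by its sum-rule bound $D/2$.

Moreover, $\int_0^\infty D\chi\,dB\le(1+4|\alpha|)/4$. Hence, for $\delta_0\le c$, Eq. (6) holds with exponent $\delta_0$ at all fields below saturation outside a set of measure at most $(1+4|\alpha|)\delta_0^2/4c^2$.

## 3 Lee–Yang zeros and correlation inequalities

### 3.1 Zero-free amplitudes

Represent a vector by the polynomial $f(z)=\sum_nf(n)\prod_xz_x^{n_x}$. Call it *$\theta$-stable* if it does not vanish when all $z_x$ lie in $\mathbb C_\theta=\{z:\operatorname{Re}(e^{-i\theta}z)>0\}$. The following is a form of the Lee–Yang theorem [12, 13].

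**Lemma 1.** *These operators preserve $\theta$-stability:*

1. *$e^{-t\vec S_x\cdot\vec S_{x+1}}$, $e^{-t\alpha\vec S_x\cdot\vec S_{x+2}}$ and $e^{hZ_x}$, for $t\ge0$ and real $h$;*
2. *$1+aA_x^\pm$, for $a\in\mathbb C_{\mp\theta}$;*
3. *$f\mapsto(z_x+a)\,f|_{z_x=a'}$, for $a,a'\in\mathbb C_\theta$.*

*Let $\mathcal O$ be a product of such operators and nonzero scalars, holomorphic in parameters from a connected open set, or a locally uniform limit of such products. Then $\langle\psi|\mathcal O|\psi\rangle$ vanishes either nowhere or identically. Here $\psi$ is the lowest state of a sector or, provided $|\theta|<\pi/2$, the ground state of $H(B)-bX$ with $b>0$.*

*Proof.* The operator $1+aA^-_x$ substitutes $z_x\to z_x+a$. The operator $1+aA_x^+$ substitutes $1/z_x\to1/z_x+a$ and multiplies by $1+az_x\ne0$. The claims for $e^{hZ_x}$ and for item 3 are immediate.

The bond operators commute with a common rotation of all $z_x$, so it suffices to take $\theta=\pi/2$. Borcea and Brändén [18] have shown that a linear operator on multi-affine polynomials maps $\pi/2$-stable polynomials to $\pi/2$-stable ones or to zero, provided its image of $\prod_x(z_x+w_x)$ is $\pi/2$-stable in $(z,w)$.

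The bond operators are invertible multiples of $1+\tau\mathcal P$ and $1+\tau|\mathrm s\rangle\langle\mathrm s|$, with $\tau\ge0$. For the first, the relevant factor of the image is
$$
(z_1+w_1)(z_2+w_2)+\tau(z_2+w_1)(z_1+w_2).
$$
For the second it is the same polynomial with $z_1$ and $w_1$ exchanged. A zero requires $\tau>0$ and makes the cross-ratio of $z_1,z_2,-w_1,-w_2$ negative. These points would then lie on a circle or line in the cyclic order $z_1,-w_1,z_2,-w_2$. That curve would cross the extended real axis four times, which is impossible.

Finally, $\psi$ is positive, so it is proportional to $\lim_{t\to\infty}e^{-t(H-E)}|n\rangle$ for a basis state $n$. Here $H$ is the Hamiltonian in question and $E$ the energy of $\psi$. The ket $|n\rangle$ is a monomial. The bra $\langle n|$ is a limit of multiples of evaluations in $\mathbb C_\theta^N$, with each $z_x\to0$ or $\infty$. By the Trotter formula, $\langle\psi|\mathcal O|\psi\rangle$ is thus an iterated locally uniform limit of zero-free functions, and Hurwitz's theorem applies. ∎

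### 3.2 Equal-time correlations

Consider the lowest state of a sector. For $x\ne y$ put
$$
\gamma_{xy}=\langle A_x^+A_y^-\rangle=\tfrac12(-1)^{x-y}\omega_1(x-y,N)\ge0 .
$$
Let $\mathcal I$ denote classical mutual information in the distribution $\psi(n)^2$.

**Lemma 2.** *One has $|\operatorname{Cov}(n_x,n_y)|\le\gamma_{xy}/2$. For disjoint sets of sites $J,J'$,*
$$
\mathcal I(n_J;n_{J'})\le\sum_{x\in J,\;y\in J'}|\omega_1(x-y,N)|. \tag{8}
$$

*Proof.* Condition on the occupations of any set of sites other than $x,y$. The corresponding projector is a limit of normalized products of operators $e^{hZ_j}$. In the conditioned state, let $\nu_{ij}$ be the probability of $(n_x,n_y)=(i,j)$, and let $\gamma=\langle A_x^+A^-_y\rangle$.

Insert item 3 of Lemma 1 at $x$ and at $y$. It follows that the quadratic form
$$
Q=\nu_{00}a_xa_y+\nu_{11}a_x'a_y'+\nu_{01}a_xa_y'+\nu_{10}a_x'a_y+\gamma(a_xa_x'+a_ya_y')
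$$
is $\pi/2$-stable. Such a form has exactly one positive eigenvalue (cf. [19]). Otherwise there would be a real vector $v$, $Q$-orthogonal to $\mathbf 1=(1,1,1,1)$, with $Q(v)=Q(\mathbf 1)$, and then $Q(v+i\mathbf 1)=0$.

So $\det Q\le0$. Put $\kappa=\sqrt{\nu_{00}\nu_{11}}$ and $\kappa'=\sqrt{\nu_{01}\nu_{10}}$. The determinant is a positive multiple of
$$
-(\kappa+\kappa'+\gamma)(\kappa+\kappa'-\gamma)(\kappa-\kappa'+\gamma)(-\kappa+\kappa'+\gamma).
$$
Therefore $|\kappa-\kappa'|\le\gamma$.

The covariance of $n_x,n_y$ is $\kappa^2-\kappa'^2$. By the Cauchy–Schwarz inequality, their variances obey $(\kappa+\kappa')^2\le v_x,v_y\le1/4$. Without conditioning, this gives the first claim, which is **part (a)** of the theorem.

Next use $r\ln r-r+1\le|r-1|^{3/2}$ for $r\ge0$. If $v_xv_y>0$, it gives
$$
\mathcal I(n_x;n_y)\le\frac{2|\kappa^2-\kappa'^2|^{3/2}}{\sqrt{v_xv_y}}\le2|\kappa-\kappa'|\le2\gamma .
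$$
If $v_xv_y=0$, the mutual information vanishes. Averaging $\gamma$ over the conditioning returns $\gamma_{xy}$. By the chain rule, $\mathcal I(n_J;n_{J'})$ is a sum of such conditional informations, one for each pair $(x,y)$. This proves Eq. (8). ∎

### 3.3 Correlations in a staggered field

Now let $\psi$ be the ground state of $H(B')-bX$, with $b>0$ and arbitrary $B'$. It is unique, positive and translation invariant. Thus $m=\langle X_x\rangle>0$ and $\langle Y_x\rangle=0$.

Put $\bar H=H(B')-bX-E_N(b,B')$. Inverse powers of $\bar H$ act on the complement of $\psi$ and are set to zero on $\psi$. We write
$$
q=(x,t),\qquad O(q)=e^{t\bar H}O_xe^{-t\bar H},\qquad\int dq=\sum_{-N/2<x\le N/2}\int dt .
$$
Products are time ordered, and semicolons denote cumulants. Since $N$ is finite, cumulants decay exponentially in time.

For piecewise continuous, integrable complex sources $\zeta^\pm(q)$, let $\langle\cdot\rangle_\zeta$ be the normalized expectation with the insertion
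$$
\exp\Big[\frac b2\int(\zeta^+A^++\zeta^-A^-)\,dq\Big].
$$
Finally, let $G(q)=\langle Y(0)Y(q)\rangle$ and $G_X(q)=\langle X(0);X(q)\rangle$.

**Lemma 3.** *For $\|\zeta\|_\infty<1$ the normalization does not vanish. Moreover:*

1. *$|\langle X(q)\rangle_\zeta|\le3m$ and $|\langle Y(q)\rangle_\zeta|\le3m$, if $\|\zeta\|_\infty\le1/2$;*
2. *$\langle Y(q);Y(q')\rangle_\zeta\ge0$, if $\zeta^+=\zeta^-$ is real;*
3. *$|G_X|\le G$ and $G-G_X\le m^2$.*

*Proof.* The total sources $b(1+\zeta^\pm)/2$ have positive real part. Lemma 1 with $\theta=0$, applied along the complex line $s\zeta$, shows that the normalization is nonzero. It also gives $1+a\langle A^\pm(q)\rangle_\zeta\ne0$ for $\operatorname{Re}a>0$. Hence $\operatorname{Re}\langle A^\pm(q)\rangle_\zeta\ge0$. A function of nonnegative real part on the unit disc, equal to $m$ at the origin, has modulus at most $m(1+|s|)/(1-|s|)$. This proves item 1.

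For real sources we may let $\theta\to-\pi/2$. Then, for signs $\sigma,\sigma'$, the real polynomial
$$
\big\langle(1+\sigma sA^\sigma(q))(1+\sigma's'A^{\sigma'}(q'))\big\rangle_\zeta
$$
has no zero with $\operatorname{Im}s,\operatorname{Im}s'>0$. Solving for $s$ shows that this forces
$$
\sigma\sigma'\langle A^\sigma(q);A^{\sigma'}(q')\rangle_\zeta\le0 .
$$
This is the sign argument of [17], and it yields item 2 and $|G_X|\le G$. Lastly,
$$
G-G_X=m^2-\tfrac12\langle A^+A^++A^-A^-\rangle\le m^2,
$$
because $\psi$, $A^\pm$ and $e^{-t\bar H}$ have nonnegative entries. ∎

Cauchy's estimate applied to item 1 gives, for any $|\phi_i|\le1$,
$$
\Big|\,b^3\int\langle Y(0);Y(q_1);Y(q_2);Y(q_3)\rangle\prod_{i=1}^3\phi_i(q_i)\,dq_i\Big|\le Cm. \tag{9}
$$
Non-integrable $\phi_i$ are included by dominated convergence.

## 4 Finite size analysis of spin-spin correlations

We now prove part (b). The argument uses a local form of the twist of Lieb, Schultz and Mattis [20], as applied to magnetized chains by Oshikawa et al. [21]. The idea that small fluctuations force a periodic structure is taken from [11, 22]. Lemma 2 excludes such a structure when the transverse correlations are weak.

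We may assume $|M_N|<1/2$. Let $L\Sigma$ be the left side of Eq. (5), and let $\rho=1/2+M_N$. Define
$$
V_x=\exp\Big[\frac{2\pi i}L\sum_{j=1}^Lj\,n_{x+j}\Big],\qquad
F_d=\frac1L\sum_{x=0}^{d-1}\sum_{j=1}^Ln_{x+j}=\sum_yf(y)n_y .
$$
Then $V_d=V_0e^{-2\pi iF_d}$ and $\langle F_d\rangle=\rho d$.

For $1\le d\le2L$ one has $0\le f\le1$, $\sum f=d$ and $\sum_y(f(y+1)-f(y))^2\le2/L$. Therefore
$$
\sum_y(f(y+l)-f(y))^2\le\min\{2l^2/L,\,2d\}\le4\min(l,L)^2/L .
$$
Since $\sum n_y$ is fixed, part (a) gives
$$
\operatorname{Var}F_d=-\tfrac12\sum_{x,y}\operatorname{Cov}(n_x,n_y)\,(f(x)-f(y))^2\le\Sigma. \tag{10}
$$

For $d=1$, Eq. (10) and $\langle V_1\rangle=\langle V_0\rangle$ imply $|\langle V_0\rangle|\,|1-e^{-2\pi i\rho}|\le2\pi\sqrt\Sigma$. For $d=2L$, Eq. (10) implies $|\langle V_0\bar V_{2L}\rangle|\ge1-2\pi^2\Sigma$.

On the other hand, $V_0$ and $V_{2L}$ depend on blocks of $L$ sites at distance larger than $L$. By Eq. (8), the mutual information of these blocks is at most $2L\sum_{l=L}^{N/2}|\omega_1(l,N)|\le2\Sigma$. Pinsker's inequality then bounds the covariance of $V_0$ and $\bar V_{2L}$ by $2\sqrt\Sigma$ in modulus. Altogether,
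$$
1\le2\pi^2\Sigma+\frac{\pi^2\Sigma}{\cos^2\pi M_N}+2\sqrt\Sigma .
$$
If $\Sigma\le\cos^2(\pi M_N)/50$, the right side is at most $3\pi^2/50+2/\sqrt{50}<1$. This proves **part (b)**. ∎

## 5 AFH model with uniform and staggered magnetic field

We turn to part (c). The plan is to show that the energy gained from the staggered field cannot be nearly linear in $b$ over a wide range. If it were, the decay time of $G$ would shrink like $1/b$, as in a ferromagnet. The susceptibility bounds this time at the lower end of the range. At the upper end, $G$ would then be too concentrated to satisfy its sum rule.

That transverse fluctuations produce a response along the ordering field is familiar from classical magnets, see Dunlop and Newman [23].

### 5.1 Sum rules

We keep the setting of Sect. 3.3 and introduce
$$
u=bm,\qquad\varepsilon=\frac{b\,\partial_bm}m,\qquad
\Delta=\frac{\langle H(B')\rangle-E_N(0,B')}N,\qquad\xi=\sqrt{D/u}.
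$$
Here $\varepsilon\ge0$ and $0\le\Delta\le u$, because $E_N$ is even and concave in $b$. In Sects. 5.1 and 5.2 we assume
$$
(1+4|\alpha|)\,(\tfrac12-\langle Z_x\rangle)\le D,\qquad\xi\ge1. \tag{11}
$$

From $[\bar H,Z]=ibY$ we get $\bar HZ\psi=ibY\psi$ and $2\langle Z\bar HZ\rangle=Nu$. Together with second order perturbation theory, this gives
$$
\int G\,dq=\frac mb,\qquad\int G_X\,dq=\frac{\varepsilon m}b,\qquad
\frac{b^2}2\int t^2G\,dq=-\frac{\partial_{B'}^2E_N}N. \tag{12}
$$
By Lemma 3, $bG/m$ is a probability density in $q$. We write $\mathbb P$ and $\mathbb E$ for its probabilities and averages.

Let $Z_k=\sum e^{ikx}Z_x$, and define $Y_k$ likewise. The Cauchy–Schwarz inequality, applied to $|\langle[Z_k^\dagger,Y_k]\rangle|=Nm$, gives Bogoliubov's inequality
$$
m^2\le\frac1N\langle[Z_k^\dagger,[\bar H,Z_k]]\rangle\int G\cos kx\,dq .
$$
The first factor is at most $u+k^2(\langle A_0^+A_1^-\rangle+4|\alpha|\langle A_0^+A_2^-\rangle)$. Since $\langle A_x^+A_y^-\rangle\le\frac12-\langle Z_x\rangle$ for $x\ne y$, it is at most $u+Dk^2$. Hence $\mathbb E(1-\cos kx)\le k^2\xi^2$. For $k=2\pi/N$ one has $1-\cos kx\ge2k^2x^2/\pi^2$, so
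$$
\mathbb E\,x^2\le5\xi^2. \tag{13}
$$

We measure the decay time of $G$ by
$$
g(b,\lambda)=\mathbb E\,e^{-\lambda|t|},\qquad\lambda>0 .
$$
Consider the box $|x|\le7\xi$, $|t|\le1/\lambda$. Its volume is at most $30\xi/\lambda$, and its complement has probability at most $5/49+2(1-g)$. Use $G-G_X\le m^2$ inside the box and $G-G_X\le2G$ outside. With Eq. (12) this yields
$$
\frac34\le\varepsilon+30\,\frac{u\xi}\lambda+4(1-g). \tag{14}
$$

### 5.2 Dependence on the staggered field

**Lemma 4.** *For all $\lambda>0$ and all integers $1\le\ell\le N/2$,*
$$
(b\partial_b+\lambda\partial_\lambda)(mg)\ge-Cm\left[\sqrt{\frac\Delta u}+\sqrt{\frac\xi\ell}+\sqrt{\varepsilon\Big(1+\frac{u\ell}\lambda\Big)}\,\right]. \tag{15}
$$

*Proof.* Put $\tilde X=X-Nm$ and $y=(\bar H+\lambda)^{-1}Y\psi$. Then $mg=2b\langle Y\psi|y\rangle/N$. Also $\partial_b\bar H=-\tilde X$ and $\partial_b\psi=\bar H^{-1}\tilde X\psi$. Differentiation gives
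$$
b\,(b\partial_b+\lambda\partial_\lambda)(mg)=2T_1+4T_2,
$$
with the real numbers
$$
T_1=\frac{b^2}N\langle y|\bar H+b\tilde X|y\rangle,\qquad
T_2=\frac{b^3}N\langle\psi|\tilde X\bar H^{-1}Y|y\rangle .
$$

*Bound on $T_1$.* The operator $\bar H+b\tilde X=H(B')-\langle H(B')\rangle$ is bounded below by $-N\Delta$. We test it on the time-ordered states
$$
\Psi_s=\exp\Big[sb\int_{t<0}e^{\lambda t}Y(q)\,dq\Big]\psi=\psi+sb\,y+O(s^2).
$$
A shift of time only rescales $s$, so $\lambda s\,\partial_s\Psi_s=(-\bar H+sbY)\Psi_s$. Consequently
$$
\begin{aligned}
h(s',s)&:=\frac{\langle\Psi_{\bar s'}|\bar H+b\tilde X|\Psi_s\rangle}{N\langle\Psi_{\bar s'}|\Psi_s\rangle}\\
&=sb\langle Y(0)\rangle_\zeta-sb\lambda\int_{-\infty}^0e^{\lambda t}\langle Y(0,t)\rangle_\zeta\,dt+b\langle X(0)\rangle_\zeta-u .
\end{aligned}
$$
Here $\zeta^\pm=\mp ise^{\lambda t}$ for $t<0$, and $\zeta^\pm=\mp is'e^{-\lambda t}$ for $t>0$.

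By Lemma 3, $h$ is holomorphic with $|h|\le7u$ for $|s|,|s'|\le1/2$. It vanishes at the origin, and its coefficient of $s's$ is $T_1$. Averaging $h(\bar s,s)\ge-\Delta$ over the phase of $s$ gives
$$
T_1|s|^2+Cu|s|^4\ge-\Delta\qquad(|s|^2\le1/8).
$$
With $|s|^2=\frac18\sqrt{\Delta/u}$, or $s\to0$ if $\Delta=0$, we obtain
$$
T_1\ge-C\sqrt{u\Delta}. \tag{16}
$$

*Splitting of $T_2$.* By translation invariance,
$$
T_2=b^3\int_{t_0>0>t_1}e^{\lambda t_1}\langle X(q_0);Y(0);Y(q_1)\rangle\,dq_0\,dq_1 .
$$
Let $\phi(x)=\max\{0,1-|x|/\ell\}$. Inserting $\phi(x_1)$ and $1-\phi(x_1)$ splits this into $T_{\rm near}+T_{\rm far}$.

*The far part.* For the source $\zeta^\pm=s\,\mathbf 1_{\{0<t<T\}}$ define
$$
\Theta(s)=b^2\int_{t_1<0}(1-\phi(x_1))\,e^{\lambda t_1}\langle Y(0);Y(q_1)\rangle_\zeta\,dq_1 .
$$
This is a derivative of $b\langle Y(0)\rangle_\zeta$ along a source of modulus at most one. By item 1 of Lemma 3, $|\Theta|\le Cu$ for complex $|s|\le1/4$. By item 2, $\Theta\ge0$ for real $s$. Hence
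$$
0\le\Theta(0)-|s|\,|\Theta'(0)|+Cus^2\qquad(-1/8\le s\le1/8).
$$
Since $\Theta(0)\le u$, optimizing over $s$ gives $|\Theta'(0)|\le C\sqrt{u\,\Theta(0)}$. By Eq. (13), $\Theta(0)\le u\,\mathbb E|x|/\ell\le Cu\xi/\ell$. As $T\to\infty$, $\Theta'(0)$ tends to $T_{\rm far}$. Thus
$$
|T_{\rm far}|\le Cu\sqrt{\xi/\ell}. \tag{17}
$$

*The near part.* Put $W(q)=\phi(x)e^{-\lambda|t|}$ and
$$
\Phi=b^2\sum_x\int_{t_1<0}W(q_1-(x,0))\,Y_x\,Y(q_1)\psi\,dq_1 .
$$
Then $T_{\rm near}=b\langle\tilde X\psi|\bar H^{-1}\Phi\rangle/N$. Since $b^2\langle\tilde X\bar H^{-1}\tilde X\rangle/N=\varepsilon u/2$, the Cauchy–Schwarz inequality gives
$$
T_{\rm near}^2\le\frac{\varepsilon u}2\cdot\frac{\langle\Phi|\bar H^{-1}\Phi\rangle}N .
$$
Writing $\bar H^{-1}$ as a time integral, the last factor becomes
$$
\begin{aligned}
\frac{b^4}2\int_{t_1<0<t_2,t_3}W(q_1)W(q_3-q_2)\Big[&G(q_2)G(q_3-q_1)+G(q_3)G(q_2-q_1)\\
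&+\langle Y(0);Y(q_1);Y(q_2);Y(q_3)\rangle\Big]\,dq_1\,dq_2\,dq_3 .
\end{aligned}
$$
In the first two terms use $W(q_3-q_2)\le1$, $G\ge0$ and Eq. (12). Together they contribute at most $u^2\int_{t<0}W\,dq=u^2\ell/\lambda$.

In the third term, $W$ is positive definite with $W(0)=1$. So $W(q_3-q_2)$ is an average of plane waves $e^{ik\cdot q_3}e^{-ik\cdot q_2}$ over a probability measure. Eq. (9) bounds the contribution of each wave by $Cu$. Therefore
$$
|T_{\rm near}|\le Cu\sqrt{\varepsilon(1+u\ell/\lambda)}. \tag{18}
$$
Eqs. (16)–(18) prove the lemma. ∎

### 5.3 Energy gain in a weak staggered field

Fix $B$ as in part (c). Let $R$ be a large absolute constant, chosen at the end, and put
$$
\Lambda=\frac{2K^2}D>\chi(B),\qquad\Gamma=R^4K^2,\qquad\delta=\frac1{R^5K}.
$$

**Lemma 5.** *One has $e(0,B)-e(b,B)\le C'b^{1+\delta}$ for $0<b\le1$.*

*Proof.* Define the convex functions
$$
P_N(b,\mu)=e(0,B)-\mu M(B)-E_N(b,B+\mu)/N,\qquad P=\lim_{N\to\infty}P_N .
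$$
The convergence is uniform. There is $\mu_0>0$ such that
$$
0\le P(b,\mu)\le\tfrac12\Lambda\mu^2+\tfrac12b\qquad(b\ge0,\ |\mu|\le\mu_0). \tag{19}
$$
Let
$$
\Pi(b)=\max_{|\mu|\le\mu_0}\big[P(b,\mu)-\Lambda\mu^2\big].
$$
Then $\Pi$ is continuous, $\Pi(0)=0$ and $\Pi(b)\ge e(0,B)-e(b,B)$.

We claim that for sufficiently small $b_0$ it is impossible to have
$$
u_0:=\Pi(b_0)>0\quad\text{and}\quad\Pi(vb_0)\le u_0v^{1+\delta}\ \text{ for all }1\le v\le2\Gamma. \tag{20}
$$
This implies the lemma. Indeed, a positive maximum of $\Pi(b)/b^{1+\delta}$ on an interval $[b',1]$ cannot then be attained at small $b$. It is therefore bounded independently of $b'$.

Assume Eq. (20). Below, $b_0$ is fixed and $o(1)$ refers to $N\to\infty$.

*Step 1: choice of the uniform field.* Let $\mu_N$ maximize $P_N(b_0,\mu)-\Lambda\mu^2$ on $|\mu|\le\mu_0$. By Eq. (19), $\Lambda\mu_N^2\le b_0+o(1)$. So the maximum is interior, and
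$$
\partial_\mu^2P_N(b_0,\mu_N)\le2\Lambda. \tag{21}
$$
From now on $B'=B+\mu_N$ and $b=vb_0$, with $1\le v\le\Gamma$. By convexity in $\mu$ and Eq. (19), $\langle Z_x\rangle-M(B)=\partial_\mu P_N$ is arbitrarily small for small $b_0$ and large $N$. Also $u\le b/2$. Hence Eq. (11) holds.

*Step 2: $m$ is nearly constant.* The function $f(b)=P_N(b,\mu_N)-\Lambda\mu_N^2$ is convex, with $f'=m$. It satisfies $f\le\Pi+o(1)$, in particular $f(0)\le o(1)$, and $f(b_0)=u_0+o(1)$. Put $m_0=u_0/b_0$. Convexity gives $f(b)\ge u_0v-o(1)$ and
$$
m_0-o(1)\le m\le\frac{f(2b)-f(b)}b\le m_0\big[2(2v)^\delta-1\big]+o(1).
$$
Moreover $\Delta=bm-f(b)+f(0)$. Note that $\delta\ln2\Gamma\le C\delta\sqrt\Gamma=C/R^3$. For large $N$ we therefore have $m_0/2\le m\le2m_0$, and
$$
\Big|\frac m{m_0}-1\Big|+\frac\Delta u+\int_1^v\varepsilon\,\frac{dv'}{v'}\le C\delta\ln2v. \tag{22}
$$
Here we used that the integral equals $\ln[m(b)/m(b_0)]$.

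*Step 3: $g$ stays close to one.* Choose
$$
\lambda=\frac vR\sqrt{\frac{u_0}\Lambda},\qquad\ell=\lceil R^2v^{1/4}\xi\rceil .
$$
For large $N$ one has $\ell\le N/2$. From $u\le2u_0v$ and $v\le\Gamma$ it follows that
$$
\frac{u\xi}\lambda\le\frac{2RK}{\sqrt v},\qquad1+\frac{u\ell}\lambda\le5R^3Kv^{-1/4}. \tag{23}
$$
At $v=1$, Eqs. (12) and (21) give $\mathbb E\,t^2\le8\Lambda/u_0$. Thus $1-g\le\lambda\,\mathbb E|t|\le3/R$ there.

Both $b$ and $\lambda$ are proportional to $v$, so Lemma 4 yields
$$
v\frac d{dv}(mg)\ge-Cm_0\Big[\sqrt{\delta\ln2v}+\frac{v^{-1/8}}R+v^{-1/8}\sqrt{R^3K\varepsilon}\Big].
$$
We integrate this against $dv/v$ and bound the three terms in the bracket over $[1,\Gamma]$.

- The first contributes at most $\sqrt\delta\,(\ln2\Gamma)^{3/2}\le C(\delta\sqrt\Gamma)^{1/2}\le C/R$.
- The second contributes at most $8/R$.
- For the third, Eq. (22) summed over dyadic intervals gives $\int_1^\Gamma v^{-1/8}\varepsilon\,dv/v\le C\delta$. By the Cauchy–Schwarz inequality it contributes at most $C\sqrt{R^3K\delta}=C/R$.

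Together with Eq. (22), this gives $1-g\le C/R$ for all $1\le v\le\Gamma$.

*Step 4: contradiction.* By Eq. (22) there is a $v\in[\Gamma/2,\Gamma]$ with $\varepsilon\le C/R$. At this $v$, Eq. (23) gives $u\xi/\lambda\le3/R$. Eq. (14) now reads $3/4\le C/R$, which is false for a sufficiently large absolute constant $R$. ∎

### 5.4 Results for the structure factor

It remains to return to $b=0$. We use the trial state of Kaplan, Horsch and von der Linden [24].

Let $\psi$ be a ground state of $H=H(B)$ with definite $Z$ and energy $E$. For an interval $J$ of $L\le N$ sites put $X_J=\sum_{x\in J}X_x$. By part (a),
$$
\sigma^2:=\langle X_J^2\rangle=\tfrac14\sum_{x,y\in J}|\omega_1(x-y,N)|\ge L/4 .
$$
Odd moments of $X_J$ vanish. Hence the state $(\psi+X_J\psi/\sigma)/\sqrt2$ is normalized, and its expectation of $X_J$ is $\sigma$. Its energy is
$$
E+\frac{\langle[X_J,[H,X_J]]\rangle}{4\sigma^2}\le Ne(0,B)+C'.
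$$

On the other hand, cutting the bonds at the ends of $J$ shows that
$$
H-bX_J\ge Le(b,B)+(N-L)e(0,B)-C'.
$$
By Lemma 5, $b\sigma\le C'(1+Lb^{1+\delta})$. The choice $b=L^{-1/(1+\delta)}$ gives
$$
\sigma^2\le C'L^{2/(1+\delta)}\le C'L^{2-\delta}.
$$

For $L=N$ one has $S_1(\pi,N)=4\sigma^2/N$. For an interval of $2L$ sites one has $4\sigma^2\ge L\sum_{l=1}^L|\omega_1(l,N)|$. This proves **part (c)**, with $c=R^{-5}$. ∎

## 6 Summary and outlook

For every $\alpha\le0$ and almost every field below saturation, the transverse correlations of the AFH chain lie between two powers of the distance, in the averaged sense of Eqs. (5) and (6). The connected longitudinal correlations never exceed them. The rate of decay is bounded below by the Luttinger liquid expression with the sum-rule stiffness, up to an absolute factor and the cutoff $K\ge1$.

The values found in [1] at $M=1/4$ are consistent with Eq. (7). As $\alpha$ runs from $-0.5$ to $0$, they give $\eta_1$ from $0.39$ to $0.65$ and $\eta_3$ from $2.52$ to $1.49$. By part (a), the reversed ordering $\eta_3<\eta_1$, seen there at $\alpha=1/4$, can only occur with frustration.

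We have not determined the exponents, and we have proved neither $\eta_1\eta_3=1$ nor the divergence of $S_1(\pi,N)$. The constant $c$ is small and has not been optimized. We have not excluded a null set of fields with infinite slope, so at a prescribed field part (c) requires $\chi<\infty$. For $\alpha>0$ the proof of Lemma 1 breaks down, and the frustrated chain needs a different method.
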